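# Exact ground states of a two-dimensional dipolar model with anisotropic boundary energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a planar two-phase system with $1/r^3$ dipolar interactions whose boundary energy has one easy axis. Above a finite critical anisotropy, equally spaced stripes are proved to be the unique ground state at every area fraction. The comparison is with all periodic structures, of any unit cell and any topology. This establishes, for a single easy axis, the disappearance of the droplet phases predicted by Ng and Vanderbilt. For a boundary energy $\gamma_0+\lambda\gamma_d|\sin\theta|$, where $\gamma_d$ is the dipolar coupling, the critical value of $\lambda$ lies between $0.124$ and $\ln 2$. Explicit bounds are also given for smooth anisotropy. For isotropic boundaries, no structure improves on the stripe energy by more than a factor $\pi/e$ at any area fraction.

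## I. INTRODUCTION

Two phases that share a surface or a film often break up into a regular pattern, because boundaries cost energy while a long-range $1/r^3$ interaction rewards subdivision. Langmuir monolayers and perpendicularly magnetized films behave in this way [1], as do crystal surfaces whose two phases differ in surface stress or work function [2]. The pattern depends on the system. Lead on Cu(111) passes from droplets to stripes to inverted droplets as the coverage grows [3], whereas oxygen on Cu(110) forms stripes along a single crystal axis [4].

Ng and Vanderbilt [5] studied the simplest model of these systems, with sharp and isotropic boundaries. They found that a hexagonal droplet lattice lies below the stripes for area fractions $f<0.286$ and $f>0.714$, and they showed that the stripes resist two families of undulations. They also predicted, without a derivation, that a strong anisotropy of the boundary energy removes the droplet phases entirely. Later studies of anisotropic surfaces have relied on trial structures or simulation [6].

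A comparison of candidates cannot exclude structures that were not tried, and proofs of global optimality are scarce. Giuliani, Lebowitz and Lieb [7] solved the one-dimensional problem at every filling. In two dimensions, striped ground states are known for lattice and square-symmetric continuum models [8], also at prescribed area fraction [9], and for isotropic models [10]. These theorems require interactions that decay faster than $1/r^3$. For the dipolar interaction there are results on structures with straight boundaries [11] and on finite amounts of one phase [12]. Recently Reggiani [13] proved that stripes are optimal at half filling for isotropic Coulomb and Yukawa energies. By superposition of Yukawa interactions, this covers the dipolar model at $f=1/2$. For the Coulomb energy he also obtained a small, nonexplicit neighborhood of half filling [14]. To our knowledge, the ground states of a planar $1/r^3$ model have not been determined over the whole range of $f$.

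Here we determine them for the anisotropic model, and thereby prove the prediction of Ref. [5] for a single easy axis. The model and the result are stated in Sec. II. In Sec. III we show that droplets survive a weak anisotropy. In Sec. IV we bound the energy of an arbitrary structure by cutting it with straight lines, which settles the case of a cusped boundary energy. A second argument, in Sec. V, covers smooth boundary energies. Consequences and limitations are discussed in Sec. VI, and Sec. VII is a summary.

## II. DIPOLAR MODEL

### A. Formulation

A *structure* is a division of the plane into phases A and B that is periodic under some lattice. The unit cell may have any shape and any area $\mathcal A$. The boundaries are disjoint, simple, piecewise $C^1$ curves, finitely many per cell. Each is either closed, or infinite and periodic.

Let $\Theta(\mathbf r)$ equal 1 in A and 0 in B. An overbar denotes an area average, so that $f=\overline\Theta$. Let $\theta$ be the angle between a boundary and the $x$ axis. We write $\langle h\rangle$ for the integral of $h(\theta)$ along the boundaries, per unit area, and $n=\langle1\rangle$ for the boundary density.

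The boundary energy is $\gamma_b(\theta)=\gamma_0+\gamma_d\,g(\theta)$, where $g\ge0$ is continuous, has period $\pi$, and vanishes at $\theta=0$. The energy density of Ref. [5] becomes

$$
F=\langle\gamma_b\rangle-\gamma_d\sum_{\mathbf G}\pi G\,|\Theta(\mathbf G)|^2e^{-2Ga}. \tag{1}
$$

As in that work, the cutoff $a$ is small compared with the domain scale $l_0=\pi a\exp(\gamma_0/\gamma_d+1)$. We take $a\to0$ at fixed $l_0$ and $g$, and use units in which $l_0=\gamma_d=1$. A finite cutoff is treated in Sec. IV C.

We need this limit in real space. For the unit vector $\mathbf e$ at angle $\phi$, define

$$
S_\phi(r)=\overline{|\Theta(\cdot+r\mathbf e)-\Theta|}
=2\sum_{\mathbf G}|\Theta(\mathbf G)|^2[1-\cos(r\,\mathbf G\cdot\mathbf e)],
\qquad
\rho_\phi=\langle|\sin(\phi-\theta)|\rangle. \tag{2}
$$

Here $\rho_\phi$ is the mean number of boundary crossings per unit length on lines of direction $\mathbf e$. Thus $S_\phi(r)\le\rho_\phi r$, with $S_\phi(r)/r\to\rho_\phi$ as $r\to0$. Also $\frac12\int_0^\pi\rho_\phi\,d\phi=n$.

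The sum in Eq. (1) equals

$$
\frac12\int_0^\pi d\phi\int_0^\infty\frac{dr}{r^2}\,S_\phi(r)\,\frac{r^3(r^2-8a^2)}{(r^2+4a^2)^{5/2}}.
$$

Replace the last factor by a sharp cutoff at $r=a$. On rescaling $r$ by $a$, dominated convergence shows that the change tends to a universal constant times $n$. Hence

$$
F=\langle g\rangle+(1-\ln\pi)\,n+\frac12\int_0^\pi\Phi_\phi\,d\phi,
\qquad
\Phi_\phi=\int_0^\infty\frac{\rho_\phi r\,\mathbf 1_{r<1}-S_\phi(r)}{r^2}\,dr. \tag{3}
$$

The constant $1-\ln\pi$ is fixed by the known stripe energy, Eq. (5) below. The integrand is nonnegative for $r<1$, so $F$ is always defined, possibly as $+\infty$.

### B. Striped structures and main result

Consider a regular one-dimensional array with crossing density $\rho$, period $\Lambda=2/\rho$, and minority intervals of length $w$. The slope $S'(r)$ is $\rho$ on $(j\Lambda,j\Lambda+w)$, $-\rho$ on $(j\Lambda-w,j\Lambda)$, and zero elsewhere. Integration by parts and the product formula for the sine give

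$$
\Phi^*(\rho)=-\rho\Big[1+\ln w+\sum_{j\ge1}\ln\Big(1-\frac{w^2}{j^2\Lambda^2}\Big)\Big]
=\rho\Big[\ln\frac{\pi\rho}{2\sin\pi f}-1\Big]. \tag{4}
$$

Regular stripes along $x$ have $\rho_\phi=n\sin\phi$, so that

$$
F_{\rm stripe}(n,f)=n\Big[\ln\frac{n}{\sin\pi f}-1\Big], \tag{5}
$$

as in Refs. [2,5]. The minimum over $n$ is $-\sin\pi f$, attained only at $n=\sin\pi f$.

To state the result we introduce the binary entropy

$$
\sigma(\theta)=-\cos^2\frac\theta2\,\ln\cos^2\frac\theta2-\sin^2\frac\theta2\,\ln\sin^2\frac\theta2 . \tag{6}
$$

It satisfies $\sigma(\theta)\le|\sin\theta|\ln2$, as shown in Sec. IV B.

**Theorem.** *Suppose that one of the following conditions holds for all $0<\theta<\pi$:*

$$
g(\theta)\ge\sigma(\theta), \tag{7a}
$$

$$
g(\theta)>0\quad\text{and}\quad g(\theta)\ge4|\sin\theta|-\tfrac18 . \tag{7b}
$$

*Then every structure with $0<f<1$ obeys*

$$
F\ge-\sin\pi f. \tag{8}
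$$

*Equality holds only for regular stripes along $x$ with period $2/\sin\pi f$.*

Now let $g=\lambda g_1$, where $g_1$ is any profile that vanishes only along the $x$ axis. The energy of each structure is affine and nondecreasing in $\lambda$. The values of $\lambda$ for which Eq. (8) holds for all structures therefore form an interval $[\lambda_c,\infty)$. Condition (7b) holds for large $\lambda$, so $\lambda_c$ is finite. Section III shows that it is positive.

For $\lambda>\lambda_c$ the stripes are the unique ground state at every $f$. Indeed, a structure with a tilted boundary has strictly more energy than it had at $\lambda_c$, and unequal widths are excluded in Sec. IV A. For the two simplest profiles we obtain

$$
0.124<\lambda_c\le\ln2\quad(g_1=|\sin\theta|),
\qquad
0.158<\lambda_c\le32\quad(g_1=\sin^2\theta). \tag{9}
$$

The last bound uses $32s^2\ge4s-\frac18$.

## III. SURVIVAL OF DROPLETS AT WEAK ANISOTROPY

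An isolated chord of length $\ell$ contributes $-2(1+\ln\ell)$ to the integral defining $\Phi_\phi$. The mean of $\ln\ell$ over the parallel chords of a disk of radius $R$ is $\ln4R-1$. By Eq. (3), the energy of the disk is

$$
E_{\rm disk}=2\pi R\,[\,g_{\rm av}+1-\ln4\pi R\,], \tag{10}
$$

where $g_{\rm av}$ is the angular mean of $g$. For $g=0$ this agrees with Ref. [5], which checks the constant in Eq. (3).

The smallest energy per unit disk area is $-8\pi e^{-2-g_{\rm av}}$. In a dilute hexagonal lattice of such disks, their interaction adds $O(f^{5/2})$ to $F$. The stripes have $F=-\pi f+O(f^3)$. Droplets therefore beat the stripes at small $f$ whenever

$$
g_{\rm av}<\ln8-2=0.0794\ldots \tag{11}
$$

Since $g_{\rm av}=2\lambda/\pi$ and $\lambda/2$ for the two profiles in Eq. (9), this gives the lower bounds quoted there.

## IV. GLOBAL STABILITY OF THE STRIPED PHASE

Equation (3) is an average of one-dimensional energies over all straight lines. Decompositions of this kind were used by Daneri and Runa [10] for interactions of shorter range. We show that, with the anisotropy $\sigma$, the stripes are optimal on all lines at once.

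### A. Lines of one direction

We first prove that $\Phi_\phi\ge\Phi^*(\rho_\phi)$. This is essentially the theorem of Ref. [7], whose decomposition into exponential interactions we follow. For $m>0$ let

$$
Y_\phi(m)=\frac m2\int_0^\infty S_\phi(r)e^{-mr}dr
=\min_v\ \overline{m^{-2}(\mathbf e\cdot\nabla v)^2+(v-\Theta)^2}, \tag{12}
$$

the minimum being over periodic fields $v$. Both expressions equal $\sum_{\mathbf G}|\Theta(\mathbf G)|^2(\mathbf G\cdot\mathbf e)^2/[m^2+(\mathbf G\cdot\mathbf e)^2]$.

Suppose first that $\mathbf e$ is parallel to a lattice vector. Then almost every line carries a periodic sequence of chords or lies in a single phase. In the latter case take $v=\Theta$. On the other lines, fix $v=v_0$ at every crossing and minimize in between.

A chord of A of length $\ell$ then contributes $(2/m)(1-v_0)^2\tanh(m\ell/2)$. A chord of B contributes the same with $v_0^2$ in place of $(1-v_0)^2$. There are $\rho_\phi/2$ chords of each kind per unit length, with mean lengths at most $2f/\rho_\phi$ and $2(1-f)/\rho_\phi$. Since $\tanh$ is increasing and concave,

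$$
Y_\phi\le\min_{v_0}\frac{\rho_\phi}{m}\Big[(1-v_0)^2\tanh\frac{mf}{\rho_\phi}+v_0^2\tanh\frac{m(1-f)}{\rho_\phi}\Big]
=y\Big(\frac m{\rho_\phi}\Big), \tag{13}
$$

where $y(u)=\sinh(fu)\sinh[(1-f)u]/(u\sinh u)$ and $y(\infty)=0$. Both sides are continuous in $\phi$, so Eq. (13) holds in every direction.

The regular array attains this bound, because by symmetry its minimizing field has the same value at every crossing. Let $S^*$ belong to the regular array with the same $\rho_\phi$ and $f$. Using $r^{-2}=\int_0^\infty me^{-mr}dm$, we find

$$
\Phi_\phi-\Phi^*(\rho_\phi)=\int_0^\infty\frac{S^*-S_\phi}{r^2}\,dr
=2\int_0^\infty[\,y(m/\rho_\phi)-Y_\phi(m)\,]\,dm\ \ge0. \tag{14}
$$

The integrations may be exchanged because $S^*-S_\phi$ is bounded, and is nonnegative for small $r$. For parallel stripes in which either phase has unequal widths, strict concavity of $\tanh$ makes Eq. (14) strict whenever $\rho_\phi>0$.

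### B. Average over directions

Equations (3), (4) and (14) give

$$
F\ge\langle g\rangle+\frac12\int_0^\pi\rho_\phi\ln\frac{\rho_\phi}{2\sin\pi f}\,d\phi. \tag{15}
$$

We apply $\rho\ln\rho\ge\rho\ln\tilde\rho+\rho-\tilde\rho$ with $\tilde\rho=n\sin\phi$. The term $\rho-\tilde\rho$ integrates to zero. What remains is linear in $\rho_\phi$, and is therefore a line integral along the boundaries. Its density follows from

$$
\frac12\int_0^\pi|\sin(\phi-\theta)|\,\ln\frac{\sin\phi}{2}\,d\phi=-1-\sigma(\theta). \tag{16}
$$

To verify Eq. (16), shift the range to $(\theta,\theta+\pi)$, expand $\sin(\phi-\theta)$, and use the primitives

$$
\int\cos\phi\,\ln|\sin\phi|\,d\phi=\sin\phi\,(\ln|\sin\phi|-1),
$$

$$
\int\sin\phi\,\ln|\sin\phi|\,d\phi=c-\tfrac{1+c}2\ln(1+c)+\tfrac{1-c}2\ln(1-c),\qquad c=\cos\phi.
$$

We conclude that, for every structure and every $g$,

$$
F\ge F_{\rm stripe}(n,f)+\langle g-\sigma\rangle. \tag{17}
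$$

Under condition (7a) this proves Eq. (8). Equality requires $\rho_\phi=n\sin\phi$ for almost all $\phi$, and hence for all $\phi$ by continuity. At $\phi=0$ this says that $\langle|\sin\theta|\rangle=0$, so all boundaries run along $x$. Equality in Eq. (14) then makes the stripes regular, and Eq. (5) fixes their period. The theorem is proved in case (7a).

To compare $\sigma$ with a simple cusp, put $z=\cos^2\theta$. Then

$$
\sigma=\sum_{k\ge1}a_k(1-z^k),\qquad|\sin\theta|=\sum_{k\ge1}b_k(1-z^k),
$$

with $a_k=1/[2k(2k-1)]$ and $b_k/a_k=2k\,4^{-k}\binom{2k}{k}=1,\frac32,\frac{15}8,\ldots$, an increasing sequence. The numbers $d_k=b_k\ln2-a_k$ sum to zero and are positive for $k\ge2$. Therefore $|\sin\theta|\ln2-\sigma=\sum_{k\ge2}d_k(z-z^k)\ge0$.

A second useful bound follows from Eq. (15) with the constant choice $\tilde\rho=2n/\pi$. For any $g\ge0$, including the isotropic model,

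$$
F\ge n\ln\frac{n}{\pi\sin\pi f}\ge-\frac\pi e\sin\pi f. \tag{18}
$$

### C. Finite cutoff and screening

Condition (7a) does not depend on the limit $a\to0$. Replace $r^{-3}$ by $r^{-1}\int_0^\infty\eta(m)\,me^{-mr}dm$, where $0\le\eta\le1$ and $\int_1^\infty\eta\,dm/m<\infty$. This class contains $e^{-\kappa r}/[r(r+a)^2]$ for all $a>0$ and $\kappa\ge0$. The energy is

$$
F_\eta=\langle\gamma_b\rangle-\int_0^\pi d\phi\int_0^\infty\eta(m)\,Y_\phi(m)\,dm. \tag{19}
$$

By Eq. (13), $y(m/\rho)$ is a minimum of concave functions of $\rho$, and so is concave. Its derivative is $k(m/\rho)/m$, where $k(u)=-u^2y'(u)$ increases from 0 to $\frac12$. Bound it by its tangent at $\rho=n\sin\phi$. Then $\int_0^\pi Y_\phi\,d\phi$ exceeds its value for regular stripes with the same $n$ and $f$ by at most $\langle\sigma_m\rangle$, where

$$
\sigma_m(\theta)=\frac1m\int_0^\pi\big[|\sin(\phi-\theta)|-\sin\phi\big]\Big[k\Big(\frac m{n\sin\phi}\Big)-k\Big(\frac mn\Big)\Big]d\phi. \tag{20}
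$$

The subtracted constant $k(m/n)$ does not affect the integral.

The second bracket is a decreasing function of $\sin\phi$. Among arcs of a given length, the integral of $|\sin\phi|$ is smallest on one centered at a zero. Hence $\sigma_m\ge0$. By Frullani's formula, the integral of the second bracket against $dm/m$ is $-\frac12\ln\sin\phi$, so Eq. (16) gives $\int_0^\infty\sigma_m\,dm=\sigma$.

It follows that $\int_0^\infty\eta\,\sigma_m\,dm\le\sigma$, and Eq. (17) holds for $F_\eta$ with its own stripe energy. Under condition (7a), no structure lies below the regular stripes along $x$ with the same $n$ and $f$.

## V. EXCLUSION OF DROPLETS FOR SMOOTH ANISOTROPY

Near the easy axis $\sigma\sim\frac12\theta^2\ln(1/|\theta|)$, so no twice differentiable $g$ satisfies condition (7a). We now prove the theorem in case (7b). The plan is to bound the energy by a sum over individual boundaries, and then to show that each closed boundary costs more at its two ends than it can gain.

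### A. Reduction to individual boundaries

By the symmetry between A and B, it suffices to prove Eq. (8) at an area fraction $f_0\le\frac12$. The optimal stripes at $f_0$ serve as a reference, marked by a subscript 0. They have $n_0=\sin\pi f_0$, energy $-n_0$, and half-widths $p=f_0/n_0$ and $q=(1-f_0)/n_0$. Note that $1/\pi\le p\le\frac12$ and $q\ge p$. For now the competing structure may have any $f$.

Let $S$ be the angular mean of $S_\phi$. The planar analog of Eq. (12) is

$$
Y(m)=\frac{m^2}2\int_0^\infty S(r)K_0(mr)\,r\,dr
=\min_v\ \overline{m^{-2}|\nabla v|^2+(v-\Theta)^2}. \tag{21}
$$

Both expressions equal $\sum_{\mathbf G}|\Theta(\mathbf G)|^2G^2/(m^2+G^2)$. Subtract $n/n_0$ times the reference energy from Eq. (3), and use $\int_0^\infty m^2K_0(mr)\,dm=\pi/(2r^3)$. This gives

$$
F+n=\langle g\rangle+2\int_0^\infty\Big[\frac n{n_0}Y_0(m)-Y(m)\Big]dm. \tag{22}
$$

As before, the exchange of integrations is allowed because $(n/n_0)S_0-S$ is bounded, and is nonnegative for $r<2p$.

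We use a trial field that depends, in each phase, only on the distance $d$ to the nearest boundary. This is the method of interior parallels of Makai, Pólya, and Payne and Weinberger [15]. With $x_+=\max(x,0)$, set

$$
\begin{aligned}
1-v&=C_A\cosh[m(p-d)_+]\quad\text{in A},& C_A&=\frac{\sinh mq}{\sinh m(p+q)},\\
v&=C_B\cosh[m(q-d)_+]\quad\text{in B},& C_B&=\frac{\sinh mp}{\sinh m(p+q)}.
\end{aligned}\tag{23}
$$

This field is continuous across the boundaries. For the reference stripes it is $C^1$ and solves the Euler equation, so it is the exact minimizer. In general $|\nabla d|=1$ almost everywhere, and the integrand of Eq. (21) in A is $C_A^2\{1+2\sinh^2[m(p-d)_+]\}$. The expression in B is similar.

The constant terms can be integrated over $m$ using $\int_0^\infty(\sinh bx/\sinh x)^2dx=\frac12(1-\pi b\cot\pi b)$:

$$
\begin{aligned}
\mu_A&=2\int_0^\infty C_A^2\,dm=\sin\pi f_0+\pi(1-f_0)\cos\pi f_0,\\
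\mu_B&=2\int_0^\infty C_B^2\,dm=\sin\pi f_0-\pi f_0\cos\pi f_0 .
\end{aligned}\tag{24}
$$

In particular $f_0\mu_A+(1-f_0)\mu_B=n_0$. The remaining terms involve

$$
W(t;p,q)=4\int_0^\infty\frac{\sinh^2mq\,\sinh^2m(p-t)}{\sinh^2m(p+q)}\,dm,\qquad0<t\le p, \tag{25}
$$

which decreases to zero at $t=p$. We write $W_A(t)=W(t;p,q)$ and $W_B(t)=W(t;q,p)$, and extend both by zero.

Let $V_A(t)$ be the fraction of the plane that lies in A and has $d<t$, and define $V_B(t)$ likewise. For the reference stripes these equal $n_0t$ up to the respective half-widths. Insert the trial field in Eq. (22) and integrate by parts in $t$. The result is

$$
\Psi\equiv F+\mu_Af+\mu_B(1-f)\ \ge\ \langle g\rangle+\sum_{X=A,B}\int_0^\infty|W_X'(t)|\,[\,nt-V_X(t)\,]\,dt. \tag{26}
$$

At $f=f_0$ we have $\Psi=F+\sin\pi f_0$. It is therefore enough to show that $\Psi\ge0$ for every structure.

We use the following theorem of Sz.-Nagy [16]. *For a simple closed plane curve of length $L$ and any $t>0$, the points inside the curve and within distance $t$ of it have area at most $Lt$. Those outside it and within distance $t$ have area at most $Lt+\pi t^2$.*

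For an infinite periodic boundary of length $L$ per period, the area on either side is at most $Lt$ per period. To see this, take a rectangle $N$ periods long whose long edges lie on opposite sides of the curve, farther than $2t$ from it. Apply the inner bound to the pieces of the rectangle on one side of the curve. Subtract the strip along the straight edge, and let $N\to\infty$.

Every point counted in $V_X$ lies on the $X$ side of its nearest boundary, so these bounds may be added. They show that $nt-V_X\ge-{\rm const}\times t^2$, which justifies the order of integration in Eq. (26). They also give

$$
\mathcal A\,\Psi\ge\sum_{\rm infinite}\int g\,ds+\sum_{\Gamma\ \rm closed}\delta_\Gamma, \tag{27}
$$

where the sums run over one cell and

$$
\delta_\Gamma=\oint_\Gamma g\,ds+\int_0^\infty|W_{\rm in}'|\,[\,Lt-V_\Gamma(t)\,]\,dt-2\pi M_{\rm out},
\qquad M_X=\int_0^\infty tW_X\,dt. \tag{28}
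$$

Here "in" and "out" denote the phases just inside and just outside $\Gamma$. The quantity $V_\Gamma(t)\le Lt$ is the area enclosed by $\Gamma$ and within distance $t$ of it.

### B. Estimates of the weights

The integrand of Eq. (25) increases with both $p$ and $q$, as one sees from its logarithmic derivatives and the fact that $\coth$ decreases. Two cases are elementary:

$$
W(t;p,p)=\frac1{2p}\Big(\frac u{\sin u}-1\Big),\qquad
W(t;p,\infty)=\frac1{2t}+\frac1{2(2p-t)}-\frac1p, \tag{29}
$$

where $u=\pi(1-t/p)$. The first follows from $\int_0^\infty\cosh2bx\,\operatorname{sech}^2x\,dx=\pi b/\sin\pi b$.

Both half-widths are at least $1/\pi$, and the Taylor coefficients of $u/\sin u$ are positive. For $\tau\le\frac1{10}$ we have $\pi(1-\pi\tau)>2.15$, and so

$$
\int_\tau^\infty W_X\,dt\ge\frac1{2\pi}\int_0^{2.15}\Big(\frac{u^2}6+\frac{7u^4}{360}+\frac{31u^6}{15120}\Big)du>\frac{0.79}{2\pi}>\frac18. \tag{30}
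$$

The second formula in Eq. (29), with $p\le\frac12$ for phase A and $p\to\infty$ for phase B, gives

$$
W_A(\tfrac1{10})\le\tfrac{32}9,\qquad W_B(t)\le\frac1{2t},\qquad2\pi M_A\le\pi p\,(2\ln2-1)<0.61. \tag{31}
$$

It remains to bound $M_B$. We use $4\int_0^pt\sinh^2m(p-t)\,dt=m^{-2}\sinh^2mp-p^2$ and $C_A\sinh mp=C_B\sinh mq$. Together with $x\cot x\le1-x^2/3$, these give

$$
2(M_B-M_A)=p^2\mu_A-q^2\mu_B
=\frac{\pi f_0(1-f_0)\cot\pi f_0-1+2f_0}{n_0}
\le p\Big[1-\frac{\pi^2}3f_0(1-f_0)\Big].
$$

Since $1-f_0\ge f_0\ln2$ and $\sin x\ge x-x^3/6$, it follows that

$$
2\pi M_B\le\pi p\Big[2\ln2-\frac{\pi^2}3f_0(1-f_0)\Big]
\le2\ln2\,\frac{\pi f_0}{\sin\pi f_0}\Big(1-\frac{\pi^2f_0^2}6\Big)
\le2\ln2<1.39. \tag{32}
$$

### C. Removal of thin domains

The trial field is poor near a very small droplet, so such droplets must be removed first. Put $\tau_A=\frac1{10}$ and $\tau_B=\frac1{20}$. Let $\omega$ be a bounded connected domain of phase $X$, with area $|\omega|$ and total perimeter $P$, including any holes. We call it *thin* if $|\omega|\le\tau_XP$.

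Reverse the phase in a thin domain and in all its lattice translates. Let $F'$ be the energy of the new structure, and $F_\omega$ that of the structure formed by the translates of $\omega$ alone. The boundaries of these two structures partition those of the original one. By the triangle inequality, the original $S_\phi$ is at most the sum of their two $S_\phi$. Equation (3) then gives $F\ge F'+F_\omega$.

Apply Eq. (18) to $F_\omega$, using $\sin x\le x$. We obtain

$$
\mathcal A\,(\Psi-\Psi')\ge P\ln\frac P{\pi^2|\omega|}\pm\pi|\omega|\cos\pi f_0, \tag{33}
$$

with the upper sign for A and the lower sign for B. For A the right side is at least $P\ln(10/\pi^2)>0$. For B it is at least $P[\ln(20/\pi^2)-\pi/20]>0$.

Each removal thus strictly lowers $\Psi$ and reduces the number of boundaries per cell. After finitely many steps no thin domain remains. By considering the domain just inside a closed boundary of length $L$, we see that the boundary then encloses an area greater than $\tau_{\rm in}L$.

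### D. Energy of the ends of a closed boundary

Let $\Gamma$ be such a boundary, let $D$ be the whole region it encloses, and put $\tau=\tau_{\rm in}$. We claim that

$$
\oint_\Gamma\big(4|\sin\theta|-\tfrac18\big)_+ds+\int_0^\infty|W_{\rm in}'|\,[\,Lt-V_\Gamma\,]\,dt\ \ge\ \tfrac{31}2\tau-4\tau^2W_{\rm in}(\tau). \tag{34}
$$

The left side varies continuously when $\Gamma$ is rotated. We may therefore assume that every vertical line meets $\Gamma$ in a set of zero length, since this excludes only countably many orientations. The total length $H(x)$ of the vertical section of $D$ is then continuous.

The horizontal extent of $D$ is at most $L/2$ and its area exceeds $\tau L$, so $H$ exceeds $2\tau$ somewhere. Let $x_1<x_2$ be the first and last points at which $H=2\tau$. The *ends* of $\Gamma$ are its parts outside the strip $x_1<x<x_2$. Let $L_1$ be their total length.

The divergence theorem, applied to a constant horizontal field, shows that $\int|\sin\theta|\,ds\ge2\tau$ on each end. Hence $L_1\ge4\tau$, and

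$$
\oint_\Gamma\big(4|\sin\theta|-\tfrac18\big)_+ds\ge16\tau-\tfrac18L_1. \tag{35}
$$

Long, tapered ends can make this bound small, but they increase the second term of Eq. (34), as we now show.

Outside the strip $H\le2\tau$, and every vertical line that meets $D$ crosses $\Gamma$ at least twice. The area of $D$ outside the strip is therefore at most $\tau L_1$. Inside the strip, $D$ consists of pieces bounded by simple closed curves of total length $L-L_1+4\tau$. A point of such a piece that is within $t$ of $\Gamma$ is also within $t$ of the boundary of the piece. The inner Sz.-Nagy bound gives $V_\Gamma(t)\le\tau L_1+(L-L_1+4\tau)t$, or

$$
Lt-V_\Gamma(t)\ge(L_1-4\tau)(t-\tau)-4\tau^2. \tag{36}
$$

Use this for $t>\tau$, and use $Lt-V_\Gamma\ge0$ for $t\le\tau$. Integration by parts and Eq. (30) yield

$$
\int_0^\infty|W_{\rm in}'|\,[\,Lt-V_\Gamma\,]\,dt\ge\tfrac18(L_1-4\tau)-4\tau^2W_{\rm in}(\tau). \tag{37}
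$$

The length $L_1$ cancels in the sum of Eqs. (35) and (37), which proves Eq. (34).

Under condition (7b), Eqs. (28), (31), (32) and (34) now give

$$
\delta_\Gamma>1.55-0.143-1.39>0\quad\text{(A inside)},
\qquad
\delta_\Gamma>0.775-0.1-0.61>0\quad\text{(B inside)}.
$$

By Eq. (27), $\Psi\ge0$ for every structure without thin domains. By Sec. V C, the same holds for every structure. This proves Eq. (8).

If equality holds, there can be no thin domain and no closed boundary, and $\langle g\rangle=0$. All boundaries then run along $x$, and Eqs. (14) and (5) force regular stripes of the optimal period. This completes the proof of the theorem.

## VI. DISCUSSION

For $\lambda>\lambda_c$ the zero-temperature phase diagram is completely determined. In physical units the ground-state energy is $-(\gamma_d/l_0)\sin\pi f$. This function is strictly convex, so the coexistence regions and superdomains considered in Ref. [5] are absent. At fixed chemical potential $\mu$, the area fraction is given by $\mu=-(\pi\gamma_d/l_0)\cos\pi f$. The uniform phases take over exactly at $|\mu|=\pi\gamma_d/l_0$. These formulas are familiar from the striped ansatz; here they hold against every periodic competitor.

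The cusped case is the natural one for a crystal at zero temperature. Counting broken bonds on a rectangular lattice gives $\gamma_b=\gamma_x|\cos\theta|+\gamma_y|\sin\theta|$. Because $1-|\cos\theta|\le|\sin\theta|$, condition (7a) holds as soon as

$$
\gamma_y-\gamma_x\ge\gamma_d\ln2 .
$$

The relative anisotropy required decreases as the domains grow, and is about 15% for $l_0/a=10^3$. This supports the explanation of the Cu(110):O stripes suggested in Ref. [5], although we have not included the tensorial character of elastic interactions.

Some restriction on the easy directions is necessary. If $g$ vanishes at all multiples of $\pi/N$, a regular $2N$-gon pays no anisotropy energy. Its energy tends to that of the isotropic disk as $N\to\infty$. For large $N$ it therefore beats the stripes at small $f$, however strong the anisotropy is. Our arguments do not decide the cases of fourfold and sixfold symmetry.

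We have also not found the exact value of $\lambda_c$. The bounds for the cusp differ by a factor of less than six, while the upper bound for $\sin^2\theta$ is probably far from optimal. For isotropic boundaries, Eq. (18) places the ground-state energy within 16% of the stripe energy at every $f$. It does not prove that the transition found in Ref. [5] at $f=0.286$ is a transition between true ground states.

## VII. SUMMARY AND CONCLUSIONS

We have proved that any boundary-energy anisotropy with a single easy axis has a finite, nonzero critical strength. Above it, regular stripes are the unique ground state of the planar dipolar model at all area fractions. An excess boundary energy of $\gamma_d|\sin\theta|\ln2$ is sufficient, as is $32\gamma_d\sin^2\theta$. The first criterion also makes stripes optimal at given boundary density for a class of cut-off and screened interactions. If the mean excess is below $(\ln8-2)\gamma_d$, droplets still beat the stripes at low coverage.

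The exact critical anisotropy, the case of several easy axes, and a proof of the droplet–stripe transition for isotropic boundaries remain open.
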